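\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,times,mdframed}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*),leftmargin=2.2em}
\setlist{nosep,topsep=0.2em}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cl}{cl}

\title{Even Directed Circuits in Regular Matroids:\\ Excluded Minors and Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
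Two central results are known about directed cycles of even length. Seymour and Thomassen determined the obstructions to the existence of an arc set that meets every directed cycle an odd number of times. Robertson, Seymour, and Thomas, and independently McCuaig, showed that an even directed cycle can be detected in polynomial time. Heuer, Steiner, and Wiederrecht asked whether these results extend from digraphs to regular oriented matroids, that is, to arbitrary totally unimodular matrices. They conjectured a list of excluded minors, and left the algorithmic question open even for directed bonds of digraphs.

We answer both questions. The conjectured list is correct. In contrast, detecting an even directed circuit is NP-complete, already for directed bonds of simple acyclic digraphs. We obtain the structural result for labels in any abelian group. It follows that every integer relation among directed circuits is generated by relations of one kind, which say that the rows and the columns of a matrix have the same total.
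\end{abstract}

\section{Introduction}

The problem of deciding whether a digraph has a directed cycle of even length is equivalent to P\'olya's permanent problem and to recognizing Pfaffian bipartite graphs~\cite{VY89}. It was open for decades until Robertson, Seymour, and Thomas~\cite{RST99} and McCuaig~\cite{McC04} showed that it is solvable in polynomial time. The corresponding obstructions had been found earlier, by Little~\cite{Lit75} for bipartite graphs and by Seymour and Thomassen~\cite{ST87} for digraphs.

Directed cycles are the minimal non-negative circulations, and this notion makes sense for every totally unimodular (TU) matrix $T$. Let $E$ index the columns of $T$. The \emph{regular oriented matroid} $M$ represented by $T$ has as its \emph{signed circuits} the non-zero $\{-1,0,1\}$-vectors in $\ker T$ of inclusion-wise minimal support. Its \emph{signed cocircuits} are defined in the same way from the row space of $T$. A \emph{directed circuit} is a non-negative signed circuit, which we identify with its support. Heuer, Steiner, and Wiederrecht~\cite{HSW22} proposed the following problem.

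\begin{mdframed}[userdefinedwidth=0.95\linewidth,align=center]
\textbf{Even Directed Circuit (EDC):} Given a TU matrix, decide whether the oriented matroid it represents has a directed circuit of even cardinality.
\end{mdframed}

They call $M$ \emph{non-even} if some $J\subseteq E$ meets every directed circuit in an odd number of elements, and they show that recognizing non-even regular oriented matroids is polynomially equivalent to EDC.

Besides circulation spaces, the main examples are cut spaces of digraphs. They give the \emph{bond matroids}, whose directed circuits are the \emph{directed bonds}, i.e., the minimal non-empty directed cuts. Let $M_{m,n}$ be the bond matroid of $K_{m,n}$ with all arcs oriented from the first side to the second. The relevant minor relation is as follows. An element $e$ is \emph{butterfly-contractible} if some signed cocircuit has its only negative entry at $e$. A \emph{generalized butterfly minor} (\emph{GB-minor}) arises by repeatedly deleting elements and contracting butterfly-contractible elements.

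\begin{conjecture}[\cite{HSW22}]\label{conj}
A regular oriented matroid is non-even if and only if it has no GB-minor isomorphic to $M_{m,n}$ with $m,n\geq2$ and $m+n$ odd.
\end{conjecture}

The main theorem of~\cite{HSW22} confirms this for bond matroids. For graphic matroids it follows from~\cite{ST87}, because $M_{2,n}$ is the matroid of a bidirected cycle of length $n$. We are not aware of any progress on the general case since. Our first result settles it.

\begin{theorem}\label{thm:conj}
Conjecture~\ref{conj} is true.
\end{theorem}

Heuer, Steiner, and Wiederrecht also asked whether even directed bonds can be detected in polynomial time. Any efficient algorithm for EDC has to cover this case. We show that no such algorithm exists unless $\mathrm{P}=\mathrm{NP}$, and that the same is true for every modulus.

\begin{theorem}\label{thm:hard}
Fix an integer $q\geq2$. The following holds even for simple acyclic digraphs.
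\begin{enumerate}
\item It is NP-complete to decide whether some directed bond has cardinality divisible by $q$.
\item It is coNP-complete to decide whether the arcs can be given integer weights such that every directed bond has weight $1$ modulo $q$.
\end{enumerate}
In particular, EDC is NP-complete, and recognizing non-even regular oriented matroids is coNP-complete.
\end{theorem}

\subsection{Group labels and proof strategy for Theorem~\ref{thm:conj}}

We derive Theorem~\ref{thm:conj} from a statement in which parity plays no role. Let $(G,+)$ be any abelian group, and let $\C(M)$ be the set of directed circuits of $M$. We call a function $h\colon\C(M)\to G$ \emph{linear} if there are labels $\gamma\in G^E$ with $h(c)=\gamma^\top c$ for all $c\in\C(M)$. Thus, $M$ is non-even precisely when the constant function $1\in\Z/2\Z$ is linear.

The ground set of $M_{m,n}$ is $[m]\times[n]$, and for $m,n\geq2$, its directed circuits are the $m$ rows and the $n$ columns. If $M_{m,n}$ occurs as a GB-minor of $M$, then these lift to directed circuits $r_1,\ldots,r_m$ and $s_1,\ldots,s_n$ of $M$ (see Section~\ref{sec:cones}), and
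\begin{equation}\label{eq:rowcol}
r_1+\dots+r_m=s_1+\dots+s_n\enspace.
\end{equation}
We call an identity that arises in this way a \emph{row-column relation} of $M$. Our main structural result is that these relations are the only obstacles to linearity.

\begin{theorem}\label{thm:main}
Let $M$ be a regular oriented matroid and $G$ an abelian group. A function $h\colon\C(M)\to G$ is linear if and only if $\sum_{i=1}^m h(r_i)=\sum_{j=1}^n h(s_j)$ for every row-column relation~\eqref{eq:rowcol} of $M$.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $M$ be a regular oriented matroid.
\begin{enumerate}
\item Let $g$ be an element of an abelian group $G$. There are labels in $G$ that give every directed circuit the sum $g$ if and only if $(m-n)g=0$ whenever $M_{m,n}$ with $m,n\geq2$ is isomorphic to a GB-minor of $M$.
\item Every integer linear relation among the directed circuits of $M$ is an integer combination of row-column relations.
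\end{enumerate}
\end{corollary}

Theorem~\ref{thm:conj} is the case $G=\Z/2\Z$ and $g=1$ of part~(i).

Our strategy has a parallel in the work of N\"agele, N\"obel, Santiago, and Zenklusen~\cite{NNSZ23} on strictly $\Delta$-modular integer programs, which builds on~\cite{NSZ22}. They study TU systems with labels in an abelian group and assign to each subproblem a \emph{pattern}, the set of group elements that its solutions attain. They then exploit a dichotomy. Single-valued patterns are linear and can be absorbed into the labels, whereas patterns with several values spread to neighboring subproblems.

Their subproblems come from a $3$-sum in Seymour's decomposition~\cite{Sey80}. A similar dichotomy appears in our proof for a different family of subproblems, namely the facets of the cone $\{x\geq0\colon Tx=0\}$. In a minimal non-linear example, $h$ is linear on each facet $x_e=0$, and the pattern of $e$ records how $h$ deviates from this linear function on the circuits through $e$. A single-valued pattern would make $h$ linear. We show that patterns spread between adjacent facets in a very rigid way. This forces the dual polytope of the cone to be a product, and total unimodularity then leaves only a product of two simplices, which corresponds to $M_{m,n}$. The argument uses neither Seymour's decomposition nor the two known cases of Conjecture~\ref{conj}.

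For Theorem~\ref{thm:hard}, we work in the model that~\cite{NNSZ23} uses for transposed network matrices: the lattice of closed vertex sets of an acyclic digraph, with group labels on the vertices. They prove that, for a fixed finite group, a closed set with a prescribed label can be found efficiently. A directed bond additionally requires the set and its complement to be connected, and we encode satisfiability in these two requirements.

\subsection{Further related work}

Galluccio and Loebl~\cite{GL96} studied the analogue of the Seymour--Thomassen theorem for other moduli in digraphs. Comparing the signings that exist after deleting different edges is a familiar step in proofs of Little's theorem and its extensions (see, e.g.,~\cite{CLM12}). Bj\"orklund, Husfeldt, and Kaski~\cite{BHK22} gave a randomized polynomial-time algorithm for shortest even directed cycles. Directed circuits of \emph{odd} cardinality can be detected efficiently in every regular oriented matroid~\cite{HSW22}. For recent work on parity and group constraints for matchings and matroid bases, see~\cite{NNZ26,LOX26}.

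\subsection{Structure of the paper}

Section~\ref{sec:cones} describes GB-minors in terms of cones, and reduces Theorem~\ref{thm:main} and Corollary~\ref{cor:main} to a statement about minimal examples. Section~\ref{sec:hard} contains the proof of Theorem~\ref{thm:hard} and can be read independently. The minimal examples are determined in Section~\ref{sec:critical}.

\section{Reducing to critical pairs}\label{sec:cones}

For a regular oriented matroid $M$ represented by $T$, we write
\[
L\coloneqq\ker T,\qquad \Lambda\coloneqq L\cap\Z^E,\qquad K\coloneqq L\cap\R^E_{\geq0}\enspace.
\]
Contracting $e$ replaces $L$ by its projection to $\R^{E\setminus\{e\}}$. Deleting $e$ replaces $L$ by the projection of $\{x\in L\colon x_e=0\}$. Both operations preserve regularity. We use the following standard facts (see~\cite{Tut65} and~\cite[Chapter~19]{Sch86}).

\begin{proposition}\label{prop:TU}
Let $L$ be the kernel of a TU matrix, and let $W\in\{L,L^\perp\}$.
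\begin{enumerate}
\item Every non-zero vector of minimal support in $W$ is a multiple of a $\{-1,0,1\}$-vector.
\item Every $x\in W$ is a non-negative combination of $\{-1,0,1\}$-vectors of minimal support in $W$ whose non-zero entries have the same signs as the corresponding entries of $x$. If $x$ is integral, the coefficients can be chosen integral.
\item Every vertex of $\{x\in L\colon x\geq\one\}$ is integral.
\end{enumerate}
\end{proposition}

Hence, the directed circuits are the primitive integer vectors on the extreme rays of $K$, and every integer point of $K$ is a sum of directed circuits. Moreover, $\Z^E/\Lambda$ is torsion-free, so $\Lambda$ is a direct summand of $\Z^E$. Therefore, $h$ is linear if and only if it is the restriction of a group homomorphism $\Lambda\to G$.

\begin{observation}\label{obs:generate}
For every face $F$ of $K$, the directed circuits in $F$ generate the group $\Lambda\cap\operatorname{span}F$.
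\end{observation}

\begin{proof}
Let $y$ be an integer point in the relative interior of $F$, and let $x\in\Lambda\cap\operatorname{span}F$. For a large integer $t$, both $x+ty$ and $ty$ lie in $F$. Each is a sum of directed circuits, and these lie in $F$ because $F$ is a face.
\end{proof}

Deleting $e$ amounts to passing to the face $\{x\in K\colon x_e=0\}$. If $e$ is butterfly-contractible, then $x_e$ equals a sum of other coordinates throughout $L$. In this case, the projection that contracts $e$ is injective on $L$, and it maps $\Lambda$ and $K$ onto the lattice and the cone of $M/e$. So it is a bijection on directed circuits.

Consequently, a sequence of operations leading from $M$ to a GB-minor $N$ gives an injective linear map that takes the lattice of $N$ into $\Lambda$ and $\C(N)$ into $\C(M)$. This is the lifting used in~\eqref{eq:rowcol}. Through it, a function $h$ on $\C(M)$ \emph{induces} a function on $\C(N)$. For a single butterfly contraction, the induced function is linear if and only if $h$ is.

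\begin{lemma}\label{lem:Mmn}
For $m,n\geq2$, the directed circuits of $M_{m,n}$ are the rows and columns of $[m]\times[n]$. A function on them is linear if and only if its sum over the rows equals its sum over the columns.
\end{lemma}

\begin{proof}
The cut space of the oriented $K_{m,n}$ is
\begin{equation}\label{eq:Mmn}
L=\left\{(a_i+b_j)_{i\in[m],\,j\in[n]}\colon a\in\R^m,\ b\in\R^n\right\}\enspace.
\end{equation}
For a point of $K$, we may shift $a$ and $b$ in opposite directions until $\min_i a_i=0$, and then $b\geq0$. So the rows and columns generate $K$. None of them contains another, so each spans an extreme ray. They generate $\Lambda$ by Observation~\ref{obs:generate}. Finally, $a_i+b_j=0$ for all $i,j$ means that $a=t\one$ and $b=-t\one$ for some $t$. Hence, all integer relations among them are multiples of the row-column relation.
\end{proof}

\begin{definition}
A pair $(M,h)$ is \emph{critical} if $h\colon\C(M)\to G$ is not linear, but induces a linear function on every proper GB-minor of $M$.
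\end{definition}

\begin{theorem}\label{thm:critical}
If $(M,h)$ is critical, then $M$ is isomorphic to $M_{m,n}$ for some $m,n\geq2$.
\end{theorem}

We prove this in Section~\ref{sec:critical}. It implies our other structural results as follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A linear function respects every relation~\eqref{eq:rowcol}. If $h$ is not linear, choose a GB-minor with as few elements as possible on which the induced function is not linear. This gives a critical pair. By Theorem~\ref{thm:critical} and Lemma~\ref{lem:Mmn}, $h$ violates the row-column relation of this minor.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (i), apply Theorem~\ref{thm:main} to the constant function $g$. For (ii), let $G$ be the quotient of $\Z^{\C(M)}$ by the subgroup generated by the row-column relations, and let $h(c)$ be the class of the unit vector of $c$. By Theorem~\ref{thm:main}, $h$ is linear. Thus, if $\rho\in\Z^{\C(M)}$ satisfies $\sum_c\rho_c c=0$, then its class $\sum_c\rho_c h(c)$ is zero.
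\end{proof}

\section{EDC in bond matroids}\label{sec:hard}

In this section, we prove Theorem~\ref{thm:hard}. Connectivity always refers to the underlying undirected graph, and all congruences are modulo $q$. In a connected digraph $D=(V,A)$, call a set $\emptyset\neq X\subsetneq V$ a \emph{shore} if no arc enters $X$ and both $X$ and $V\setminus X$ induce connected subgraphs. The directed bonds of $D$ are precisely the sets $\delta^+(X)$ of arcs leaving a shore $X$. We first build an instance with vertex labels, and remove the labels at the end.

By a result of Tovey~\cite{Tov84}, satisfiability is NP-complete for CNF formulas in which each variable occurs at most three times. Let $\Phi$ be such a formula, with non-empty clauses. By repeatedly eliminating variables that occur with only one sign, we may assume that each variable occurs with both signs. By adding clauses $(y\vee\neg y)$ with fresh variables, we may assume that there are at least two variables and two clauses.

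Let $O$ be the set of occurrences of literals in $\Phi$. A \emph{conflict} is a pair formed by a positive and a negative occurrence of the same variable. Each variable has one or two conflicts. We number the conflicts so that those of each variable are consecutive. Then, the conflicts containing any given occurrence form a non-empty interval.

A \emph{ring of length $p\geq2$} consists of $p$ \emph{junctions} $v_1,\ldots,v_p$, where $v_0\coloneqq v_p$, and $p$ disjoint \emph{blocks} $B_1,\ldots,B_p$ of $q-1$ further vertices each. It has $pq$ vertices and no arcs. For $I\subseteq[p]$, let
\[
\cl(I)\coloneqq\bigcup_{i\in I}\left(B_i\cup\{v_{i-1},v_i\}\right)\enspace.
\]
We regard $[p]$ as cyclically ordered, and count $[p]$ itself as an interval. If $I$ and $I'$ are intervals and $\cl(I)$ meets $\cl(I')$, then $I\cup I'$ is an interval. Also,
\begin{equation}\label{eq:euler}
|\cl(I)|=|I|q+1\qquad\text{for every interval }\emptyset\neq I\subsetneq[p]\enspace.
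\end{equation}

Let $S$ be a ring with one block for each conflict, and let $U$ be a ring with one block for each clause. The digraph $D$ has vertex set $V=S\cup O\cup U$ and the following arcs:
\begin{itemize}
\item $(s,u)$ for all $s\in S$ and $u\in U$;
\item $(s,o)$ for all $o\in O$ and $s\in\cl(I)\subseteq S$, where $I$ is the set of conflicts containing $o$;
\item $(o,u)$ for all $o\in O$ and $u\in\cl(\{j\})\subseteq U$, where $j$ is the clause containing $o$.
\end{itemize}
This digraph is simple, connected, and acyclic. Let $\gamma$ be $1$ on $S$, $0$ on $O$, and $-1$ on $U$. Then $\gamma(V)\equiv0$. We call a shore $X$ \emph{central} if $S\subseteq X$ and $X\cap U=\emptyset$.

\begin{lemma}\label{lem:labels}
A shore $X$ of $D$ satisfies $\gamma(X)\equiv0$ if it is central, and $\gamma(X)\equiv1$ otherwise.
\end{lemma}

\begin{proof}
A central shore has $\gamma(X)=|S|\equiv0$.

Suppose that $S\not\subseteq X$. All arcs from $S$ to $U$ are present and none enters $X$, so $X\cap U=\emptyset$. If $X\cap O=\emptyset$, then $X$ is a single vertex of $S$, and $\gamma(X)=1$. Otherwise, $X\cap S$ is exactly the union of the in-neighborhoods of the vertices in $X\cap O$. Indeed, it contains them because no arc enters $X$, and it has no further vertex because $X$ is connected. Again by connectivity, these neighborhoods can be listed so that each one after the first meets an earlier one. Hence, $X\cap S=\cl(I)$ for an interval $I$. This interval is proper because $S\not\subseteq X$, so~\eqref{eq:euler} gives $\gamma(X)\equiv1$.

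Finally, suppose that $X\cap U\neq\emptyset$. Then $Y\coloneqq V\setminus X$ is connected, no arc leaves it, and $U\not\subseteq Y$. The same argument with reversed arcs shows that $Y\cap S=\emptyset$ and $|Y\cap U|\equiv1$. Thus, $\gamma(X)\equiv-\gamma(Y)\equiv1$.
\end{proof}

\begin{lemma}\label{lem:sat}
The digraph $D$ has a central shore if and only if $\Phi$ is satisfiable. Moreover, for every central shore $X$, there are shores $X_1,\ldots,X_4$ whose characteristic vectors satisfy
\begin{equation}\label{eq:five}
\chi^X+\chi^{X_3}+\chi^{X_4}=\chi^{X_1}+\chi^{X_2}\enspace.
\end{equation}
\end{lemma}

\begin{proof}
Consider $X=S\cup O'$ with $O'\subseteq O$. No arc enters $X$. The set $X$ is connected if and only if each block of $S$ has a neighbor in $O'$, that is, if no conflict lies within $O\setminus O'$. Its complement is connected if and only if each clause has an occurrence in $O\setminus O'$. If both conditions hold, then the literals in $O\setminus O'$ can be made true simultaneously, and this satisfies $\Phi$. Conversely, given a satisfying assignment, let $O'$ consist of the false occurrences.

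Now let $X=S\cup O'$ be a central shore. Let $I_1$ be the set of conflicts of the first variable, and let $I_2$ be the set of all other conflicts. Split $O'$ accordingly into $O_1$ and $O_2$, and put $X_i\coloneqq\cl(I_i)\cup O_i$ for $i\in\{1,2\}$. These two sets are connected and have union $X$. Their intersection consists of two junctions, and we let $X_3$ and $X_4$ be the corresponding singletons. Then~\eqref{eq:five} holds. No arc enters any $X_i$. The complement of each $X_i$ contains $U$ and a vertex of $S$, and is therefore connected. So all four sets are shores.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Choose $\mu\colon A\to\{1,\ldots,q\}$ with $\mu(\delta^+(v))-\mu(\delta^-(v))\equiv\gamma(v)$ for all $v\in V$. To do so, set $\mu=1$ outside a rooted spanning tree and fix the tree arcs starting from the leaves. The condition at the root then follows from $\gamma(V)\equiv0$. Every shore $X$ satisfies $\mu(\delta^+(X))\equiv\gamma(X)$.

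Obtain $D'$ from $D$ by adding, for each arc $a=(v,w)$, exactly $\mu(a)-1$ directed $v$-$w$ paths of length two, each with a new middle vertex. The digraph $D'$ is simple and acyclic. If $X'$ is a shore of $D'$, then $X\coloneqq X'\cap V$ is a shore of $D$. Indeed, a middle vertex in $X'$ forces $v\in X'$, a middle vertex outside $X'$ forces $w\notin X'$, and a passage through a middle vertex can be replaced by the arc $a$. An added path contributes one arc to $\delta^+(X')$ if $a\in\delta^+(X)$, and none otherwise. Therefore,
\[
|\delta^+_{D'}(X')|=\mu(\delta^+_D(X))\equiv\gamma(X)\enspace.
\]
Conversely, every shore of $D$ extends to a shore of $D'$ by placing each middle vertex on the same side as its in-neighbor. This rule preserves~\eqref{eq:five}.

If $\Phi$ is unsatisfiable, Lemmas~\ref{lem:labels} and~\ref{lem:sat} show that every directed bond of $D'$ has cardinality $1$ modulo $q$. In particular, unit weights have the property in (ii).

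If $\Phi$ is satisfiable, then $D'$ has a directed bond of cardinality $0$ modulo $q$. Furthermore, the characteristic vector of a directed bond depends linearly on that of its shore. So by~\eqref{eq:five}, three directed bonds of $D'$ have the same sum as two others. As $3\not\equiv2$, there are no weights as in (ii). This proves both hardness claims.

Membership in NP and coNP holds for all regular oriented matroids, where a directed circuit can be verified by linear algebra. For (i), the circuit is a certificate. For (ii), each directed circuit imposes a linear equation on the weights in $(\Z/q\Z)^E$. Solution sets of such systems are cosets or empty, so an equation that changes the solution set at least halves it. An infeasible system thus has an infeasible subsystem of at most $|E|\log_2q+1$ equations, which can be checked in polynomial time.
\end{proof}

\section{Analyzing critical pairs and a proof of Theorem~\ref{thm:critical}}\label{sec:critical}

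Throughout this section, $(M,h)$ is a critical pair and $\C\coloneqq\C(M)$. For $e\in E$, let $F_e\coloneqq\{x\in K\colon x_e=0\}$.

\subsection{Elements correspond to facets}

\begin{lemma}\label{lem:facets}
The cone $K$ contains a strictly positive vector, it spans $L$, and $\dim L\geq2$. The map $e\mapsto F_e$ is a bijection from $E$ to the facets of $K$.
\end{lemma}

\begin{proof}
If some element were in no directed circuit, deleting it would not affect linearity of $h$. Hence, the sum of all directed circuits is strictly positive, and $K$ spans $L$. If $\dim L\leq1$, there is at most one directed circuit, and $h$ is linear. So $\dim L\geq2$.

It remains to show that no inequality $x_e\geq0$ is implied on $L$ by the others. If one were, Farkas' lemma would give a vector in $L^\perp$ whose only negative entry is at $e$. By Proposition~\ref{prop:TU}~(ii), there is then a signed cocircuit with the same property. So $e$ is butterfly-contractible, and $h$ induces a non-linear function on $M/e$. This contradicts criticality.
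\end{proof}

In particular, for distinct $e,f\in E$, some directed circuit contains $e$ but not $f$. We call $e$ and $f$ \emph{adjacent} if $\dim(F_e\cap F_f)=\dim L-2$. The resulting graph on $E$ is connected, because it is the graph of a polytope, namely a cross-section of the dual cone of $K$.

\subsection{Patterns and their propagation}

A \emph{local labeling at $e$} is a homomorphism $\varphi\colon\Lambda\to G$ that agrees with $h$ on all directed circuits avoiding $e$. One exists for each $e$, because $h$ becomes linear when $e$ is deleted. For $a\in G$, we write $x_ea$ for the homomorphism $x\mapsto x_ea$. If $\varphi$ is a local labeling at $e$, then so is $\varphi+x_ea$. The \emph{pattern} of $e$ with respect to $\varphi$ is
\[
\pi_{e,\varphi}\coloneqq\{h(c)-\varphi(c)\colon c\in\C,\ c_e=1\}\enspace.
\]

\begin{observation}\label{obs:two}
Every pattern has at least two elements.
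\end{observation}

\begin{proof}
Patterns are non-empty by Lemma~\ref{lem:facets}. If $\pi_{e,\varphi}=\{a\}$, then $\varphi+x_ea$ agrees with $h$ on all of $\C$.
\end{proof}

To compare patterns, we count their elements with multiplicities given by a relation. Let
\[
\mathcal{R}\coloneqq\Big\{\rho\in\R^{\C}\colon\sum_{c\in\C}\rho_cc=0\Big\}\enspace.
\]
The \emph{weighted pattern} of $e$ with respect to $\varphi$ is the function $p_{e,\varphi}\colon\mathcal{R}\times G\to\R$ given by
\[
p_{e,\varphi}(\rho,g)\coloneqq\sum_{\substack{c\in\C\colon c_e=1,\\ h(c)-\varphi(c)=g}}\rho_c\enspace.
\]
It vanishes unless $g\in\pi_{e,\varphi}$, and it satisfies
\begin{equation}\label{eq:weighted}
\sum_{g\in G}p_{e,\varphi}(\rho,g)=\sum_{c\in\C}\rho_cc_e=0
\qquad\text{and}\qquad
p_{e,\varphi+x_ea}(\rho,g)=p_{e,\varphi}(\rho,g+a)\enspace.
\end{equation}
The next lemma is the main step of the proof. It says that all elements have the same weighted pattern.

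\begin{lemma}\label{lem:propagate}
There are local labelings $\varphi_e$ at $e$, for $e\in E$, such that $p\coloneqq p_{e,\varphi_e}$ does not depend on $e$.
\end{lemma}

\begin{proof}
Let $e$ and $f$ be adjacent, and let $\varphi$ be a local labeling at $e$. We construct a local labeling at $f$ with the same weighted pattern. The lemma then follows by proceeding along a spanning tree of the adjacency graph.

Let $\psi$ be any local labeling at $f$. The map $\Lambda\to\Z^2$ with $x\mapsto(x_e,x_f)$ is surjective, because both $(1,0)$ and $(0,1)$ are images of directed circuits. So $\{x\in L\colon x_e=x_f=0\}$ has dimension $\dim L-2$, and it equals the span of $F_e\cap F_f$. By Observation~\ref{obs:generate}, the kernel of our map is generated by directed circuits avoiding both $e$ and $f$. On these, both $\varphi$ and $\psi$ agree with $h$. Thus, $\varphi-\psi$ factors through $\Z^2$, which means that $\varphi-\psi=x_ea+x_fb$ for some $a,b\in G$. Consequently,
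\[
\eta\coloneqq\varphi-x_ea=\psi+x_fb
\]
is a local labeling at both $e$ and $f$.

Any $c\in\C$ with $h(c)\neq\eta(c)$ therefore contains both $e$ and $f$. This shows that $p_{e,\eta}(\rho,g)=p_{f,\eta}(\rho,g)$ for all $\rho\in\mathcal{R}$ and $g\neq0$. By the first identity in~\eqref{eq:weighted}, equality also holds for $g=0$. By the second, $p_{f,\eta+x_fa}=p_{e,\eta+x_ea}=p_{e,\varphi}$.
\end{proof}

\subsection{Splitting the cone}

By Lemma~\ref{lem:facets}, the pointed polyhedron $\{x\in L\colon x\geq\one\}$ is non-empty. Fix a vertex $z$ of it, which is integral by Proposition~\ref{prop:TU}~(iii), and let $E_1\coloneqq\{e\in E\colon z_e=1\}$. Because $z$ is a vertex,
\begin{equation}\label{eq:vertex}
\text{the only vector in $L$ that vanishes on $E_1$ is the zero vector.}
\end{equation}

\begin{lemma}\label{lem:split}
There is a partition of $\C$ into sets $\C'$ and $\C''$, with linear spans $L'$ and $L''$, such that
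\begin{enumerate}
\item $z$ lies in the relative interior of both $\operatorname{cone}\C'$ and $\operatorname{cone}\C''$,
\item $L'\cap L''=\R z$, and
\item $\dim L'\geq2$ and $\dim L''\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\varphi_e$ and $p$ from Lemma~\ref{lem:propagate}. A \emph{decomposition} is a multiset of directed circuits with sum $z$, and its \emph{value} is the sum of $h$ over its members. Every $c\in\C$ occurs in some decomposition, because $z-c$ is an integer point of $K$. By~\eqref{eq:vertex}, $c$ contains an element of $E_1$. If $e$ is any such element, then in a decomposition containing $c$, all other members avoid $e$. The value of this decomposition is therefore
\begin{equation}\label{eq:value}
\nu(c)\coloneqq h(c)+\varphi_e(z-c)=\varphi_e(z)+\big(h(c)-\varphi_e(c)\big)\enspace.
\end{equation}
This expression does not depend on the decomposition. As it equals the value, it does not depend on the choice of $e\in E_1$ with $c_e=1$ either. In particular, $\nu$ is constant on the members of each decomposition.

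By~\eqref{eq:value} and Observation~\ref{obs:two}, $\nu$ is not constant on $\C$. Let $g$ be one of its values, and define
\[
\C'\coloneqq\{c\in\C\colon\nu(c)=g\},\qquad\C''\coloneqq\C\setminus\C'\enspace.
\]
Each decomposition lies entirely in one of the two parts. Averaging over all decompositions in a part expresses $z$ as a combination of the circuits in this part with strictly positive coefficients. This proves (i).

For (ii), let $x\in L'\cap L''$. Choose $\rho\in\R^{\C}$ with $x=\sum_{c\in\C'}\rho_cc=-\sum_{c\in\C''}\rho_cc$, so that $\rho\in\mathcal{R}$. Let $e\in E_1$. By~\eqref{eq:value}, a circuit $c$ through $e$ belongs to $\C'$ if and only if $h(c)-\varphi_e(c)=g-\varphi_e(z)$. Hence,
\begin{equation}\label{eq:coordinate}
x_e=p\big(\rho,\,g-\varphi_e(z)\big)\qquad\text{for all }e\in E_1\enspace.
\end{equation}

We claim that $\varphi_e(z)$ is the same for all $e\in E_1$. To see this, let $\sigma\in\mathcal{R}$ be the multiplicity vector of a decomposition in $\C'$ minus that of a decomposition in $\C''$. For $e\in E_1$, each of the two decompositions has exactly one member through $e$, and these two members have different values of $\nu$. So the function $p(\sigma,\cdot)=p_{e,\varphi_e}(\sigma,\cdot)$ equals $1$ at $g-\varphi_e(z)$, equals $-1$ at one other group element, and vanishes elsewhere. As this function does not depend on $e$, the claim follows.

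By the claim and~\eqref{eq:coordinate}, $x$ has a constant value $t$ on $E_1$. Then $x-tz$ vanishes on $E_1$, and~\eqref{eq:vertex} gives $x=tz$. This proves (ii).

Finally, if one of the two spaces had dimension one, then $z$ would be a multiple of a directed circuit. This circuit would have support $E$, so by minimality it would be the only directed circuit. But both parts are non-empty. This proves (iii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:critical}}

We translate Lemma~\ref{lem:split} to the dual cone. Let $P$ be the set of linear functionals on $L$ that are non-negative on $\C$ and have value $1$ at $z$. By Lemma~\ref{lem:facets}, $P$ is a polytope whose vertices are the pairwise distinct functionals $x\mapsto x_e/z_e$ for $e\in E$. Define $P'$ and $P''$ in the same way from $(L',\C')$ and $(L'',\C'')$. By Lemma~\ref{lem:split}~(i) and~(iii), these are polytopes of dimensions $\dim L'-1\geq1$ and $\dim L''-1\geq1$.

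We have $L=L'+L''$ and $L'\cap L''=\R z$. So a functional on $L$ is the same as a pair of functionals on $L'$ and $L''$ that agree at $z$. Under this identification,
\[
P=P'\times P''\enspace.
\]
Let $u_1,\ldots,u_m$ and $w_1,\ldots,w_n$ be the vertices of $P'$ and $P''$, respectively, where $m,n\geq2$. We may identify $E$ with $[m]\times[n]$ so that $v_{ij}\coloneqq(u_i,w_j)$ is the functional $x\mapsto x_{ij}/z_{ij}$.

\subsubsection*{The vertex $z$ is the all-ones vector}

For each $i$, there is a circuit $c\in\C'$ with $u_i(c)>0$. For every $j$, we have $u_i(c)=c_{ij}/z_{ij}$. Hence, $c_{ij}=1$, and $z_{ij}=1/u_i(c)$ does not depend on $j$. By symmetry, $z_{ij}$ does not depend on $i$. As $E_1\neq\emptyset$, we get $z=\one$.

Thus, the $v_{ij}$ are the coordinate functionals on $L$, and their linear dependencies are precisely the vectors of $L^\perp$. By Proposition~\ref{prop:TU}~(i), all non-zero coefficients in a dependency of minimal support have the same absolute value.

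\subsubsection*{Both factors are simplices}

The following argument is a form of the classical fact that spikes of rank at least four are not regular (see~\cite{PSWX22} for a version for bounded subdeterminants).

Suppose that $u_1,\ldots,u_m$ are linearly dependent, and let $\sum_{i\in I}\lambda_iu_i=0$ be a dependency of minimal support $I$. Evaluating at $z$ gives $\sum_{i\in I}\lambda_i=0$. Hence, $\sum_{i\in I}\lambda_iv_{i1}=0$, and this dependency has minimal support as well. After scaling, we thus have $\lambda_i\in\{-1,1\}$ for all $i\in I$. So $|I|$ is even, and $|I|\neq2$ because the $u_i$ are distinct. We may therefore assume that $1,2,3\in I$ and $\lambda_1=\lambda_2=1$.

Let $d\coloneqq(0,w_2-w_1)\neq0$, so that $v_{i2}=v_{i1}+d$ for all $i$. The functional $d$ is not in the span of the $v_{i1}$. Indeed, if a combination of the $v_{i1}$ has first component zero, then its coefficients sum to zero, so its second component is zero too. It follows that the $|I|+1$ functionals
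\[
v_{12},\quad v_{22},\quad v_{32},\quad\text{and}\quad v_{i1}\ \text{ for } i\in I\setminus\{1,2\}
\]
span a space of dimension $|I|$, namely the span of $d$ and all $v_{i1}$ with $i\in I$. Up to scaling, they have exactly one dependency, which therefore has minimal support. This dependency is
\[
v_{12}+v_{22}+\sum_{i\in I\setminus\{1,2\}}\lambda_iv_{i1}-2(v_{32}-v_{31})=2d-2d=0\enspace.
\]
It has coefficient $1$ at $v_{12}$ and coefficient $-2$ at $v_{32}$, a contradiction. So the $u_i$ are linearly independent. By symmetry, so are the $w_j$.

\subsubsection*{Identifying the matroid}

The vectors of $L$ are the sums $x=x'+x''$ with $x'\in L'$ and $x''\in L''$, and such a sum has coordinates
\[
x_{ij}=u_i(x')+w_j(x'')\enspace.
\]
By linear independence, $(u_i(x'))_{i\in[m]}$ ranges over all of $\R^m$, and $(w_j(x''))_{j\in[n]}$ ranges over all of $\R^n$. Hence, $L$ is the space in~\eqref{eq:Mmn}, and $M$ is isomorphic to $M_{m,n}$.\qed

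\end{document}
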